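\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bigO}{\mathcal O}

\title{The Largest Diameter of an Expanding Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

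\begin{document}
\maketitle

\begin{abstract}
Suppose that a finite group $G$ has a bounded generating set whose Cayley graph is an expander.
How large can the diameter of another Cayley graph of $G$ be?
Eberhard and Sabatini (2026) found examples of diameter $2^{\Omega(\sqrt{\log|G|})}$, observed the upper bound $|G|^{o(1)}$, and asked for the optimal bound.
We show that, up to the contribution of the nonabelian composition factors, the answer is $2^{\Theta(\sqrt{\log|G|\log\log|G|})}$.
We construct expanding groups whose diameter is this large, and we prove a matching upper bound, multiplied by the largest diameter of a nonabelian composition factor.
This last factor is known to be negligible unless $G$ has classical composition factors of large rank, and Babai's conjecture implies that it is always negligible.
The upper bound is a special case of an inequality that compares the diameters of any two Cayley graphs of a finite group.
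\end{abstract}

\section{Introduction}

All word metrics of an infinite group with respect to finite generating sets agree up to constant factors.
For a sequence of finite groups, there is no such uniformity, even if the number of generators is bounded.
This paper measures how far apart two word metrics on a finite group can be.

\subsection{Diameter and Expansion in Finite Groups}

Let $X$ be a generating set of a finite group $G$.
We write $\ell_X(g)$ for the length of a shortest word over $X\cup X^{-1}$ with value $g$, and we put
\[
 \diam(G,X)=\max_{g\in G}\ell_X(g),\qquad \diam(G)=\max_X\,\diam(G,X).
\]
The \emph{spectral gap} $\gap(G,X)$ is the difference between the two largest eigenvalues of the normalized adjacency matrix of the undirected Cayley graph.
We call a family of finite groups \emph{expanding} if its members have generating sets of bounded size whose gaps are bounded away from zero.
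These generating sets have diameter $\bigO(\log|G|)$.
We are interested in the following problem.
\begin{quote}
\textbf{Question:} How fast can $\diam(G)$ grow with $|G|$ in an expanding family?
\end{quote}

The nonabelian finite simple groups form an expanding family~\cite{Kas07,KLN06,BGT11b}.
For them, Babai's conjecture~\cite{BS92} predicts $\diam(T)\le(\log|T|)^{\bigO(1)}$.
To separate this special case from the rest of the problem, we write
\[
 \Delta(G)=\max\bigl(\{1\}\cup\{\diam(T): T\text{ is a nonabelian composition factor of }G\}\bigr).
\]

\subsection{Previous Work}

Lubotzky and Weiss~\cite{LW93} asked whether expansion is independent of the choice of bounded generating sets.
Alon, Lubotzky, and Wigderson~\cite{ALW01} showed that it is not.
Pyber and Szab\'o~\cite[Question~23]{PS13} then asked whether expanding families at least satisfy $\diam(G)\le(\log|G|)^{\bigO(1)}$.

Eberhard and Sabatini~\cite{ES26} recently gave a negative answer.
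They proved that the groups $\F_p^{d-1}\rtimes\Sym(d)$ remain expanding when $p$ is exponential in $d$, which yields $\diam(G)\ge2^{\Omega(\sqrt{\log|G|})}$.
They also noted that the work of Breuillard and Tointon~\cite{BT16} gives $\diam(G)\le|G|^{o(1)}$ in every expanding family, and they posed the determination of the optimal bound as an open question.
We are not aware of any improvement of either estimate.

\subsection{Our Results}

Our first result shows that the examples of Eberhard and Sabatini are not extremal.

\begin{theorem}[Lower Bound]\label{thm:lower}
There is an infinite expanding family of groups $G$ with
\[
 \diam(G)\ge 2^{\Omega(\sqrt{\log|G|\log\log|G|})}
 \qquad\text{and}\qquad
 \Delta(G)\le 2^{(\log\log|G|)^{\bigO(1)}}.
\]
The first inequality is witnessed by generating sets of bounded size.
\end{theorem}

Our second result applies to every finite group and does not assume expansion.

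\begin{theorem}[Comparison of Diameters]\label{thm:upper}
There is an absolute constant $c$ with the following property.
If a finite group $G$ of order at least four has a generating set $X$ with $|X|=k$ and $\diam(G,X)=\gamma$, then
\[
 \diam(G)\le\Delta(G)\cdot 2^{\,c\sqrt{k\,\log|G|\,\log(\gamma\log|G|)}}.
\]
\end{theorem}

The dependence on $k$ and $\gamma$ cannot be improved in general (Remark~\ref{rem:sharp}).
For bounded $k$ and polylogarithmic $\gamma$, the two theorems match.

\begin{corollary}\label{cor:main}
In every expanding family, we have
\[
 \diam(G)/\Delta(G)\le 2^{\bigO(\sqrt{\log|G|\log\log|G|})},
\]
and this is optimal up to the implied constant. Moreover, the following hold.
\begin{enumerate}
\item[(a)] If the composition factors of Lie type have bounded rank, or if Babai's conjecture is true, then $\diam(G)\le2^{\bigO(\sqrt{\log|G|\log\log|G|})}$.
\item[(b)] If every composition factor of Lie type has bounded rank or is defined over a field of bounded size, then $\diam(G)\le2^{(\log|G|)^{1/2+o(1)}}$.
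\end{enumerate}
The same is true for all families that have bounded generating sets of polylogarithmic diameter.
\end{corollary}

We prove no new bound for simple groups, and therefore cannot delete $\Delta(G)$ in full generality.
Since the simple groups are themselves expanding, the bound in~(a) holds for all expanding families if and only if it holds for the simple classical groups.
What remains of the question is thus exactly a weak form of Babai's conjecture.
Table~\ref{tab:results} compares the old and new bounds.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
 & Previous work & This paper\\
\midrule
lower bound & $\Omega(\sqrt L)$ \cite{ES26} & $\Omega(\sqrt{L\log L})$\\
upper bound, factors of bounded Lie rank & $o(L)$ \cite{BT16} & $\bigO(\sqrt{L\log L})$\\
upper bound, all groups & $o(L)$ \cite{BT16} & $\bigO(\sqrt{L\log L})+\log\Delta(G)$\\
\bottomrule
\end{tabular}
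\caption{Worst-case bounds for $\log\diam(G)$ in expanding families, where $L=\log|G|$.}
\label{tab:results}
\end{table}

\subsection{Technical Overview}

\subsubsection*{Expanding Groups of Large Diameter}
If a finite group $\Gamma$ acts on $\Z^N$, then $\F_p^N\rtimes\Gamma$ has a generating set of diameter roughly $p$.
We need a second generating set that expands, with $p$ as large as possible.
For the groups in~\cite{ES26}, this is impossible beyond $p=2^{\bigO(N)}$.
We reach $p=N^{\Omega(N)}$ by replacing single coordinates with blocks on which a Clifford group acts.

The relevant property of the Clifford group is that its orbits contain very large sets with distinct subset sums.
An orbit spanning a space of dimension $r$ contains such a set of size $\Omega(r\log r)$, and this remains true for orbits of tuples of vectors.
These sets behave like independent trials in an exponential moment estimate, which provides the additional logarithmic factor.

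\subsubsection*{Comparing Two Generating Sets}
The main case is that of an abelian normal subgroup $A$ that has large diameter with respect to a generating set $Y$.
We find a character of $A$ that is very small on short elements and hence has large order $\omega$.
Its conjugates lift to a lattice of some rank $n$, and counting characters gives, roughly, $n\log\omega\le\log|G|$.
We then construct an isometric action of $G$ on the dual torus.
Dirichlet's pigeonhole argument, applied to the other generating set $X$, gives $\log\omega\le\bigO(kn\log(n\gamma))$.
The unknown rank $n$ cancels in the product of these inequalities.

\subsection{Further Related Work}

Eberhard, Maini, Sabatini, and Tracey~\cite{EMST26} bound $\diam(G)$ in terms of $\Delta(G)$ and the exponents of abelian normal sections.
These exponents can be a fixed power of $|G|$ even for expanding groups, such as $\F_p^2\rtimes\mathrm{SL}_2(p)$.
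We use their theorem for the quotient by the solvable radical, as well as their short generators for the derived series.

Our use of Dirichlet's argument generalizes the rectification obstruction (see~\cite{BLR98}) that Eberhard and Sabatini pointed out for their groups.
From their paper, we also take the general shape of the examples and a switching argument.
Our sets with distinct subset sums are modeled on the coin-weighing constructions of Lindstr\"om~\cite{Lin65} and of Cantor and Mills~\cite{CM66}.
For background on Clifford groups and the associated Barnes--Wall lattices, see~\cite{NRS01}.

\subsection{Organization}

Section~\ref{sec:prel} collects the tools that we need.
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.
Theorem~\ref{thm:upper} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:upper}.
Section~\ref{sec:conclusion} lists some remaining questions.

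\section{Preliminaries}\label{sec:prel}

\subsection{General Notation}

Logarithms have base two.
For $\theta\in\R/\Z$, the distance from $\theta$ to zero is $\|\theta\|$.
Euclidean norms of vectors and Frobenius norms of matrices are denoted by $\|\cdot\|_2$.
The character group of a finite abelian group $A$ is $\widehat A=\Hom(A,\R/\Z)$.
Every nonzero character takes a value $\theta$ with $\|\theta\|\ge1/3$.

A family $(v_i)_{i\in I}$ in an abelian group is \emph{dissociated} if its subset sums are pairwise distinct.
Equivalently, $\sum_i\varepsilon_iv_i\ne0$ for every nonzero $\varepsilon\in\{-1,0,1\}^I$.

\subsection{Expansion}

We have $\gap(G,X)=1-\max\operatorname{Re}\E_{x\in X}\langle\rho(x)\xi,\xi\rangle$, where the maximum is over all nontrivial irreducible unitary representations $\rho$ and all unit vectors $\xi$.
By Kassabov's theorem~\cite{Kas07}, the symmetric groups form an expanding family.
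The following lemma goes back to~\cite{ALW01}; the stated form follows from \cite[Lem.~2.2, Prop.~3.4]{ES26}.

\begin{lemma}\label{lem:semidirect}
There is an absolute constant $c_0>0$ such that, for every finite group $N\rtimes\Gamma$, every generating set $X$ of $\Gamma$, and every $s\in N$ with $\Gamma$-orbit $s^\Gamma$,
\[
 \gap(N\rtimes\Gamma,X\cup\{s\})\ge c_0\gap(N,s^\Gamma)\gap(\Gamma,X)/(|X|+1).
\]
\end{lemma}

We also use a special case of the matrix Hoeffding inequality~\cite[Thm.~1.3]{Tro12}.

\begin{lemma}\label{lem:hoeffding}
Let $M_1,\dots,M_t$ be independent random Hermitian $r\times r$ matrices with mean zero and operator norm at most two.
Then their average has an eigenvalue exceeding $1/4$ with probability at most $re^{-t/512}$.
\end{lemma}

\subsection{Groups and Lattices}

For a finite group $G$, let $\epsilon(G)$ be the largest exponent of $N/N'$ with $N\trianglelefteq G$.
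Let $\theta(G)$ be the maximum of $1$ and the numbers $\log\diam(T)/\log\mu(T)$, where $T$ ranges over the nonabelian composition factors and $\mu(T)$ is the least degree of a faithful permutation representation of $T$.

\begin{lemma}\label{lem:emst}
Let $G$ be a group with $|G|\le2^L$, where $L\ge2$.
\begin{enumerate}
\item[(a)] We have $\diam(G)\le\bigO(\epsilon(G)\,L^{31+5\theta(G)}\,\Delta(G))$ and $\theta(G)\le\bigO(\log^4L)$.
\item[(b)] For every generating set $Y$, the $i$-th derived subgroup $G^{(i)}$ is generated by elements $g$ with $\ell_Y(g)\le4^iL$.
\item[(c)] If $G$ is solvable, then its derived length is $\bigO(\log L)$.
\end{enumerate}
\end{lemma}

The first inequality in~(a) is \cite[Thm.~1.1]{EMST26}.
The second follows from the diameter bounds of~\cite{HS14,HMPQ19}; apply \cite[Cor.~1.6]{EMST26} to the action of $T$ of degree $\mu(T)$.
Part~(b) is \cite[Lem.~3.3]{EMST26}, and part~(c) is due to Glasby~\cite{Gla89}.

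The next lemma is a weak form of a theorem of Gallagher~\cite{Gal65}.

\begin{lemma}\label{lem:commutators}
If $|K|\le2^L$ for an integer $L\ge1$, then every $g\in K'$ is a product of $L$ commutators.
\end{lemma}

\begin{proof}
By the Frobenius formula, the number of such expressions is $|K|^{2L-1}\sum_\psi\psi(g)\psi(1)^{1-2L}$, where $\psi$ runs through the irreducible complex characters.
The linear characters contribute at least $1$ to the sum.
The others contribute at most $4^{-L}\sum_\psi\psi(1)^2<1$ in absolute value.
\end{proof}

By a classical theorem of Minkowski, a finite subgroup of $\mathrm{GL}_n(\Z)$ has order at most $(2n)!$.
Finally, we need an equivariant form of the well-rounded retraction of Ash~\cite{Ash84}.

\begin{lemma}\label{lem:wellrounded}
Let a finite group act linearly on a real vector space $U\ne0$, preserving a lattice $\Lambda$ of full rank.
Then $U$ has an invariant inner product for which the shortest nonzero vectors of $\Lambda$ have length one and span $U$.
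\end{lemma}

\begin{proof}
Among the invariant inner products with minimal length one, choose one for which the span $U_0$ of the shortest vectors has maximal dimension.
Suppose that $U_0\ne U$.
As $U_0$ is invariant, scaling all lengths in $U_0^\perp$ by $t\in(0,1]$ gives another invariant inner product.
The least length of a vector in $\Lambda\setminus U_0$ depends continuously on $t$.
It exceeds one for $t=1$, and it is less than one for small $t$ by Minkowski's convex body theorem.
So it equals one for some $t$, contrary to the choice of $U_0$.
\end{proof}

\section{Expanding Groups of Large Diameter}\label{sec:lower}

This section contains the proof of Theorem~\ref{thm:lower}.
Throughout, $m$ is a sufficiently large even integer, and we put $n=2^m$ and $d=n^2$.
Note that $\sqrt n$ is a power of two.

\paragraph{Proof Outline.}
In the first step, we find large dissociated sets in the orbits of a finite group $H$ of rational $n\times n$ matrices.
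In the second step, we use them to choose $d$ vectors in $\F_p^n$, where $\log p=\Theta(dn\log n)$, whose orbits together detect every nonzero character.
In the third step, we combine these vectors into a single generator of a semidirect product.

\subsection{Step 1: Dissociated Sets in Clifford Orbits}

We index the standard basis of $\R^n$ by $x\in\F_2^m$.
For $a\in\F_2^m$ and $f\colon\F_2^m\to\F_2$, define
\[
 P_ae_x=e_{x+a},\qquad Z_ae_x=(-1)^{a\cdot x}e_x,\qquad D_fe_x=(-1)^{f(x)}e_x,\qquad
 F=\tfrac1{\sqrt n}\bigl((-1)^{x\cdot y}\bigr)_{x,y}.
\]
The $n^2$ matrices $P_aZ_b$ form an orthogonal basis of $\R^{n\times n}$, and $\mathcal P=\{\pm P_aZ_b\}$ is a group.
The projection onto the coordinate $x$ is $\Pi_x=\frac1n\sum_a(-1)^{a\cdot x}Z_a$.
Let $H$ be the normalizer of $\mathcal P$ in the group of rational orthogonal matrices.

\begin{lemma}\label{lem:clifford}
We have $|H|\le2^{\bigO(m^2)}$ and $-I\in H'$, and $\sqrt n\,h$ has integer entries for all $h\in H$.
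Moreover, $H$ contains $F$ and the matrices $D_f$ for all polynomials $f$ of degree at most two.
\end{lemma}

\begin{proof}
Since $\mathcal P$ spans all matrices, an element of $H$ is determined up to sign by its action on $2m$ generators of $\mathcal P$.
This bounds $|H|$.
If $a\cdot b=1$, then $[P_a,Z_b]=-I$.
Next, the trace of every element of $\mathcal P$ lies in $\{0,\pm n\}$.
Hence $h_{xy}^2=\tr(\Pi_xh\Pi_yh^{-1})\in\frac1n\Z$, and the rational number $\sqrt n\,h_{xy}$ is an integer.
Finally, conjugation by $F$ interchanges $P_a$ and $Z_a$, and $D_fP_aD_f\in\mathcal P$ because $f(x+a)+f(x)$ is affine in $x$.
\end{proof}

Let $W\le\R^n$ be a subspace of dimension $j\ge1$.
Choose a matrix $M\in\R^{n\times j}$ with column space $W$ and $M^{\mathsf T}M=I/j$, so that $\|M\|_2=1$.
We identify the restriction $h|_W$ with $hM$.

\begin{lemma}\label{lem:rank}
Let $U\le\R^{n\times j}$ be a subspace of dimension at most $nj/2$.
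Then there is $h\in H$ such that the matrices $Z_ahM$ with $a\in\F_2^m$ span a space of dimension at least $n/12$ modulo $U$.
\end{lemma}

\begin{proof}
Let $h=gFD_f$, where $g\in\mathcal P$ and the polynomial $f$ of degree at most two are uniformly random and independent.
Let $Q$ be the orthogonal projection onto $U^\perp$, and let $\Phi$ be the Gram matrix of the $n$ vectors $n^{-1/2}Q(Z_ahM)$.
We bound the largest possible rank of $\Phi$ from below.

Fix $f$ and put $M'=FD_fM$.
For every $N\in\R^{n\times j}$, Parseval's identity for the basis $(P_aZ_b)$ gives
\[
 \E_g\langle N,gM'\rangle^2=\|NM'^{\mathsf T}\|_2^2/n=\|N\|_2^2/(nj).
\]
We sum over an orthonormal basis of $U^\perp$ and use that $Z_ag$ is uniform in $\mathcal P$.
This shows $\E\tr\Phi\ge1/2$.

Let $\Phi_0$ be the Gram matrix of the vectors $n^{-1/2}Z_ahM=\sum_xF_{ax}\Pi_xhM$.
Then $0\preceq\Phi\preceq\Phi_0$, and the eigenvalues of $\Phi_0$ are the numbers $\|\Pi_xhM\|_2^2$.
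The factor $g$ only permutes these numbers.
Writing $M_y$ for the rows of $M$, we obtain
\[
 \tr\Phi^2\le\tr\Phi_0^2=\frac1{n^2}\sum_x\Bigl\|\sum_y(-1)^{x\cdot y+f(y)}M_y\Bigr\|_2^4 .
\]
Any three distinct points of $\F_2^m$ are affinely independent.
Thus, among any four points, each one can be separated from the other three by a product of two affine functions, and the values of $f$ are $4$-wise independent.
Each summand therefore has expectation
\[
 \Bigl(\sum_y\|M_y\|_2^2\Bigr)^2+2\sum_{y\ne y'}\langle M_y,M_{y'}\rangle^2\le3,
\]
so that $\E\tr\Phi^2\le3/n$.
If $\Phi$ always has rank at most $r$, then $(\tr\Phi)^2\le r\tr\Phi^2$.
Taking expectations gives $1/4\le3r/n$.
\end{proof}

\begin{proposition}\label{pro:dissociated}
For every subspace $W\le\R^n$ of dimension $j\ge1$, there is a set $S\subseteq H$ with $|S|\ge mnj/32$ such that $(h|_W)_{h\in S}$ is dissociated.
\end{proposition}

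\begin{proof}
We regard $a\in\F_2^m$ as a subset of $\{1,\dots,m\}$.
For $0\le r\le|a|/2$, choose $r$ disjoint pairs in $a$.
Let $f_{a,r}$ be the sum of the monomials $x_ix_{i'}$ for these pairs and of the variables $x_i$ for the unpaired $i\in a$.
From $(-1)^{xy}=\frac12\bigl(1+(-1)^x+(-1)^y-(-1)^{x+y}\bigr)$, we get
\begin{equation}\label{eq:triangular}
 D_{f_{a,r}}\in(-\tfrac12)^rZ_a+\operatorname{span}\{Z_b:b\subsetneq a\}.
\end{equation}

Starting with $S=\emptyset$ and $U=0$, we enlarge $S\subseteq H$ and $U\le\R^{n\times j}$ in rounds.
At all times, $(hM)_{h\in S}$ will be a dissociated family in $U$.
As long as $\dim U\le nj/2$, we begin a new round by taking $h$ from Lemma~\ref{lem:rank}.
We then run through all $a$ in order of increasing size.
If $Z_ahM\notin U$, we add all elements $D_{f_{a,r}}h$ with $0\le r\le|a|/2$ to $S$, and we adjoin $Z_ahM$ to $U$.

When $a$ is considered, $U$ already contains $Z_bhM$ for all $b\subsetneq a$.
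By~\eqref{eq:triangular}, the new members of the family are congruent to $(-\frac12)^rZ_ahM$ modulo the old space $U$.
The numbers $(-\frac12)^r$ are dissociated, so the enlarged family is dissociated as well.

Each addition raises $\dim U$ by one and $|S|$ by at least $|a|/2$.
There are at least $n/12$ additions in a round.
By Chebyshev's inequality, at most $4n/m\le n/24$ sets $a$ have $|a|<m/4$.
Hence at least half of the additions raise $|S|$ by $m/8$ or more, and $|S|\ge\frac m{16}\dim U$ holds after every round.
At the end, $\dim U>nj/2$.
\end{proof}

\subsection{Step 2: Random Vectors Modulo a Prime}

By Bertrand's postulate, there is a prime $p$ with
\[
 dmn/200-2\le\log p\le dmn/200 .
\]
By Lemma~\ref{lem:clifford}, the group $H$ acts on $\F_p^n$, and it preserves the standard bilinear form.
For $w,v\in\F_p^n$, let
\[
 \sigma(w,v)=\E_{h\in H}\sin^2\bigl(2\pi\langle hw,v\rangle/p\bigr).
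\]

\begin{proposition}\label{pro:vectors}
There are $v_1,\dots,v_d\in\F_p^n$ with $\frac1d\sum_l\sigma(w,v_l)\ge\frac16$ for all nonzero $w\in\F_p^n$.
\end{proposition}

\begin{proof}
We first sort the vectors $w$ by the small linear relations that they satisfy.
Let $B=\sqrt n\,|H|$, and let $\mathcal R(w)$ be the set of all $y\in\{-B,\dots,B\}^n$ with $\langle y,w\rangle=0$ in $\F_p$.
Let $W\le\R^n$ be the orthogonal complement of $\mathcal R(w)$, and call $j=\dim W$ the \emph{type} of $w$.
The set $\mathcal R(w)$ contains $n-j$ linearly independent vectors.
They remain independent modulo $p$, because their minors have absolute value at most $n!B^n<p$.
It follows that every nonzero $w$ has type at least one, and that at most $(2B+1)^{n^2}p^j$ vectors have type $j$.

Fix $w\ne0$ of type $j$, and apply Proposition~\ref{pro:dissociated} to $W$ to obtain $S$.
Then $(hw)_{h\in S}$ is dissociated in $\F_p^n$.
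Indeed, suppose that $N=\sum_{h\in S}\varepsilon_hh$ with $\varepsilon_h\in\{-1,0,1\}$ annihilates $w$.
Then the rows of $\sqrt n\,N$ belong to $\mathcal R(w)$, so $N|_W=0$ and all $\varepsilon_h$ vanish.

By convexity, $e^{-\sin^2t}\le\alpha+(1-\alpha)\cos2t$, where $\alpha=(1+e^{-1})/2<e^{-1/3}$.
For $g\in H$ and uniformly random $v\in\F_p^n$, this gives
\[
 \E_v\exp\Bigl(-\sum_{h\in S}\sin^2\frac{2\pi\langle ghw,v\rangle}p\Bigr)
 \le\E_v\prod_{h\in S}\Bigl(\alpha+(1-\alpha)\cos\frac{4\pi\langle ghw,v\rangle}p\Bigr)=\alpha^{|S|}.
\]
The equality is the usual computation for Riesz products: since $(2ghw)_{h\in S}$ is dissociated, every term of the expanded product that contains a cosine has mean zero.
Averaging over $g$ and applying Jensen's inequality, we obtain $\E_v\,e^{-|S|\sigma(w,v)}\le e^{-|S|/3}$.

Now choose $v_1,\dots,v_d$ uniformly and independently.
By Markov's inequality, the desired bound fails for $w$ with probability at most
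\[
 e^{-d|S|/6}\le e^{-dmnj/192}\le2^{-dmnj/134}.
\]
Since $\frac1{134}-\frac1{200}>\frac1{500}$, the probability that it fails for some $w$ is at most $n(2B+1)^{n^2}2^{-dmn/500}$.
This is less than one, as $\log B=\bigO(m^2)$ and $d=n^2$.
\end{proof}

\subsection{Step 3: The Group and Its Generating Sets}

We define
\[
 K=\{(h_1,\dots,h_d)\in H^d:h_1\cdots h_d\in H'\},\quad
 \Gamma=K\rtimes\Sym(d),\quad V=(\F_p^n)^d,\quad G=V\rtimes\Gamma,
\]
where $K$ acts on $V$ componentwise and $\Sym(d)$ permutes the components.
The next proof adapts the switching argument of~\cite{ES26} to a nonabelian group.

\begin{lemma}\label{lem:gapK}
There is $s\in K$ with $\gap(K,s^{\Sym(d)})\ge1/80$.
\end{lemma}

\begin{proof}
Fix a set of representatives of the irreducible unitary representations of $H$.
Call a pair $(\rho,\rho')$ of them \emph{admissible} unless $\rho=\rho'$ is one-dimensional.
By Schur orthogonality, $\E_{h\in H}\,\rho(h)\otimes\rho'(h^{-1})$ is zero if $\rho\ne\rho'$, and it is the flip divided by $\dim\rho$ if $\rho=\rho'$.
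So its norm is at most $1/2$ for admissible pairs.

Let $t=d/2$.
Since $|H|^3e^{-t/512}<1$, Lemma~\ref{lem:hoeffding} provides $s_1,\dots,s_t\in H$ such that, for every admissible pair, the Hermitian part of $\frac1t\sum_l\rho(s_l)\otimes\rho'(s_l^{-1})$ has no eigenvalue above $3/4$.
Put
\[
 s=\bigl(s_1,\dots,s_t,(s_1\cdots s_t)^{-1},1,\dots,1\bigr)\in K.
\]

Every nontrivial irreducible representation of $K$ occurs in the restriction of an irreducible representation $\rho=\rho_1\otimes\dots\otimes\rho_d$ of $H^d$.
Some pair $(\rho_i,\rho_{i'})$ with $i\ne i'$ is admissible, since $\rho$ would otherwise be trivial on $K$.
Let $y$ be a uniformly random rearrangement of $s$, and let $y'$ arise from $y$ by exchanging the entries $i$ and $i'$.
With probability $t(t-1)/(d(d-1))\ge1/5$, the entry $y_i$ comes from the last $t-1$ positions of $s$ and $y_{i'}$ comes from the first $t$.
Conditioned on this event, $y^{-1}y'$ has the entries $s_l$ and $s_l^{-1}$ at $i$ and $i'$ for a uniformly random $l\le t$, and it is trivial elsewhere.
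Every unit vector $\xi$ therefore satisfies
\[
 \|\E\,\rho(y)\xi\|_2^2\le\E\Bigl\|\frac{\rho(y)\xi+\rho(y')\xi}2\Bigr\|_2^2
 =\frac12+\frac12\,\E\operatorname{Re}\langle\rho(y^{-1}y')\xi,\xi\rangle\le1-\frac1{40}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gapV}
The vector $v=(v_1,\dots,v_d)\in V$ from Proposition~\ref{pro:vectors} satisfies $\gap(V,v^\Gamma)\ge1/12$.
\end{lemma}

\begin{proof}
The nontrivial eigenvalues are the real parts of the numbers
\[
 \E\exp\Bigl(\frac{2\pi\mathrm i}p\sum_i\langle w_i,h_iv_{\kappa(i)}\rangle\Bigr),\qquad 0\ne(w_1,\dots,w_d)\in V,
\]
where $(h_1,\dots,h_d)\in K$ and $\kappa\in\Sym(d)$ are uniform and independent.
Choose $i$ with $w_i\ne0$.
The entry $h_i$ is uniform in $H$, and replacing it by $-h_i$ preserves the distribution on $K$ because $-I\in H'$.
Hence the above number has absolute value at most
\[
 \E\bigl|\cos\bigl(2\pi\langle w_i,h_iv_{\kappa(i)}\rangle/p\bigr)\bigr|
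 \le\Bigl(1-\frac1d\sum_l\sigma(w_i,v_l)\Bigr)^{1/2}\le\sqrt{5/6}\le1-\frac1{12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $X_0$ be Kassabov's generating set of $\Sym(d)$.
Applying Lemma~\ref{lem:semidirect} twice, together with Lemmas~\ref{lem:gapK} and~\ref{lem:gapV}, shows that $\gap(\Gamma,X_0\cup\{s\})$ and $\gap(G,X_0\cup\{s,v\})$ are bounded below by a positive absolute constant.
So the groups $G$ form an expanding family.

Let $e$ be the first standard basis vector of $V$.
Its $\Gamma$-orbit contains the standard basis, and thus $Y=X_0\cup\{s,e\}$ generates $G$.
If $\ell_Y(g)\le r$, then the $V$-component of $g$ is a sum of at most $r$ vectors from $\pm e^\Gamma$.
By Lemma~\ref{lem:clifford}, its first coordinate, multiplied by $\sqrt n$, is the residue of an integer of absolute value at most $r\sqrt n$.
Consequently,
\[
 \diam(G,Y)\ge\frac{p-1}{2\sqrt n}=2^{\Theta(n^3m)}.
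\]
On the other hand, $\log|G|=dn\log p+\bigO(dm^2)=\Theta(n^6m)$, so that $\sqrt{\log|G|\log\log|G|}=\Theta(n^3m)$.

Finally, a nonabelian composition factor of $G$ is either a factor of $H$, and then has order $2^{\bigO(m^2)}$, or it is $\Alt(d)$, whose diameter is at most $2^{\bigO(m^4\log m)}$ by~\cite{HS14}.
This bounds $\Delta(G)$.
\end{proof}

\section{Comparing Two Generating Sets}\label{sec:upper}

We deduce Theorem~\ref{thm:upper} from the following statement on abelian extensions.
It is important that the large factor $E$ multiplies only the length of the generators of $A$, and not the diameter of the quotient.
We can thus apply the statement along a derived series and pay for $E$ only once.

\begin{proposition}\label{pro:abelian}
Let $L\ge2$ and $k,\gamma\ge1$ be integers, and put $E=2^{2\sqrt{kL\log(4L\gamma)}}$.
Let $G$ be a group with $|G|\le2^L$ and generating sets $X$ and $Y$, where $|X|\le k$ and $\diam(G,X)\le\gamma$.
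Let $A\trianglelefteq G$ be abelian and generated by a set $Z$ with $\ell_Y(z)\le\lambda$ for all $z\in Z$, and put $D=\diam(G/A,Y)$.
Then
\[
 \diam(G,Y)\le65L^5\bigl(D+(\lambda+4L)E\bigr).
\]
\end{proposition}

\paragraph{Proof Outline.}
We write $\ell=\ell_Y$ and put
\[
 \tau=16L\bigl(D+(\lambda+4L)E\bigr),\qquad\delta=(\lambda+4L)/\tau .
\]
It suffices to prove $\ell(a)\le4L^4\tau$ for all $a\in A$.
Until the end of Step~3, we assume that this fails.
In Step~1, we find a character $\chi$ of order at least $1/\delta$.
In Step~2, we lift its conjugates to a lattice and bound the rank of this lattice from above.
In Step~3, we use $X$ to bound the rank from below and reach a contradiction.

\subsection{Step 1: A Slowly Varying Character}

\begin{lemma}\label{lem:character}
There is a nonzero $\chi\in\widehat A$ with $\|\chi(a)\|\le\ell(a)/\tau$ for all $a\in A$.
Its order is at least $1/\delta$.
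\end{lemma}

\begin{proof}
Let $\Sigma=\{a\in A:\ell(a)\le\tau\}$, and let $\Sigma_0$ be a maximal dissociated subset of $\Sigma$.
Then $|\Sigma_0|\le L$, and every element of $\Sigma$ is a product of distinct elements of $\Sigma_0$ with exponents $\pm1$.

Suppose that every nonzero character $\chi$ has $\|\chi(a)\|\ge1/4$ for some $a\in\Sigma$.
Then it has $\|\chi(a)\|\ge1/(4L)$ for some $a\in\Sigma_0$.
Let $\nu$ be the distribution of the product of a uniformly random subset of $\Sigma_0$.
Since $|\cos\pi t|\le e^{-4\|t\|^2}$, its nontrivial Fourier coefficients satisfy
\[
 |\widehat\nu(\chi)|=\prod_{a\in\Sigma_0}|\cos\pi\chi(a)|\le e^{-1/(4L^2)}.
\]
As $|A|e^{-L}<1$, Fourier inversion shows that the $4L^3$-fold convolution of $\nu$ has full support.
So all elements of $A$ have length at most $4L^4\tau$, contrary to our assumption.

Hence some $\chi\ne0$ has $\|\chi(a)\|<1/4$ for all $a\in\Sigma$.
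For $1\ne a\in\Sigma$, let $j=\lfloor\tau/\ell(a)\rfloor$.
The elements $a,a^2,\dots,a^j$ lie in $\Sigma$, and induction gives $j\|\chi(a)\|=\|j\chi(a)\|<1/4$.
This implies $\|\chi(a)\|\le\ell(a)/\tau$, which is trivial for all other $a$.
Finally, some $z\in Z$ has $0<\|\chi(z)\|\le\delta$, which bounds the order of $\chi$.
\end{proof}

\subsection{Step 2: The Lattice}

Let $\Omega\subseteq A$ be the set of all $G$-conjugates of elements of $Z$.
Since $A$ is abelian, the conjugating elements can be chosen of length at most $D$.
Thus $\chi|_\Omega$ lifts to a function $f\colon\Omega\to\R$ with
\begin{equation}\label{eq:lift}
 |f(a)|\le\frac{\ell(a)}\tau\le\frac{\lambda+2D}\tau\le\frac1{8L}\qquad\text{for all }a\in\Omega.
\end{equation}
The group $G$ acts on $\R^\Omega$ by $(gf')(a)=f'(g^{-1}ag)$, and likewise on $\widehat A$.
Let $\Lambda$ and $U$ be the integer span and the real span of the orbit $Gf$, and let $n=\dim U\ge1$.
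All values of $f$ lie in $\frac1{|A|}\Z$, so $\Lambda$ is a lattice of full rank in $U$.
Modulo $\Z$, every element of $\Lambda$ is the restriction of a unique character of $A$.
This defines an equivariant homomorphism $\beta\colon\Lambda\to\widehat A$ with $\beta(f)=\chi$.

\begin{lemma}\label{lem:smallrank}
We have $n\le L$ and $n\log\frac1{L\delta}\le L$.
\end{lemma}

\begin{proof}
We use the following count twice.
Suppose that the restrictions of $f_1,\dots,f_r\in\Lambda$ to some $\Omega'\subseteq\Omega$ are linearly independent and bounded by $\eta$ in absolute value.
If $M\ge0$ is an integer with $Mr\eta<1$, then
\begin{equation}\label{eq:count}
 (M+1)^r\le|\widehat A|\le2^L.
\end{equation}
Indeed, the difference of two distinct combinations with coefficients in $\{0,\dots,M\}$ takes a nonzero value of absolute value less than one.
So these combinations have different images under $\beta$.

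If $n>L$, we can apply this to $L+1$ independent members of $Gf$, with $\Omega'=\Omega$ and $M=1$ by~\eqref{eq:lift}.
This is absurd, and hence $n\le L$.

Next, consider the subspaces
\begin{align*}
 U_i&=\operatorname{span}\{gf:\ell(g)\le i\},\\
 N_i&=\{f'\in U:f'(g^{-1}zg)=0\text{ whenever }z\in Z\text{ and }\ell(g)\le i\}.
\end{align*}
If $U_i=U_{i+1}$, then $U_i$ is $G$-invariant and equals $U$.
If $N_i=N_{i+1}$, then $N_i$ is $G$-invariant and equals $0$.
Therefore $U_n=U$ and $N_n=0$.
So there are $n$ functions $gf$ with $\ell(g)\le n$ whose restrictions to $\Omega'=\{g^{-1}zg:z\in Z,\ \ell(g)\le n\}$ are independent.
By the first inequality in~\eqref{eq:lift}, these restrictions are bounded by $(\lambda+4n)/\tau\le\delta$.
Now apply~\eqref{eq:count} with $M=\lceil1/(L\delta)\rceil-1$.
\end{proof}

Let $C$ be the kernel of the action of $G$ on $\Lambda$, and let $q=[G:C]$.
Then $A\le C$, and $q\le(2n)!$ by Minkowski's theorem.

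\begin{lemma}\label{lem:vanish}
Every character in $\beta(\Lambda)$ vanishes on $A\cap C'$.
\end{lemma}

\begin{proof}
Let $A_0\trianglelefteq G$ be the common kernel of the characters in $\beta(\Lambda)$.
Since $C$ fixes these characters, $A/A_0$ is central in $C/A_0$.
Every commutator in $C$ is therefore congruent modulo $A_0$ to a commutator of two elements of length at most $D$.
By Lemma~\ref{lem:commutators}, every $a\in A\cap C'$ is congruent modulo $A_0$ to an element of length at most $4LD$, so that $\|\chi(a)\|\le4LD/\tau\le1/4$.
It follows that $\chi$ vanishes on the subgroup $A\cap C'$.
This subgroup is normal in $G$, and so all conjugates of $\chi$ vanish on it as well.
\end{proof}

\subsection{Step 3: The Torus}

Let $\mathbb T=\Hom(\Lambda,\R/\Z)$, on which $G$ acts by $(g\vartheta)(f')=\vartheta(g^{-1}f')$.
Define the equivariant homomorphism $\varphi\colon A\to\mathbb T$ by $\varphi(a)(f')=\beta(f')(a)$.

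\begin{lemma}\label{lem:cocycle}
There is a map $b\colon G\to\mathbb T$ with $b(g_1g_2)=b(g_1)+g_1b(g_2)$ for all $g_1,g_2\in G$ and $b(a)=q\varphi(a)$ for all $a\in A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:vanish}, the map $\varphi$ is defined on the subgroup $AC'/C'$ of $C/C'$.
As $\mathbb T$ is divisible, it extends to a homomorphism $\varphi\colon C\to\mathbb T$.
We take for $b$ the corestriction of this extension.
Explicitly, fix a left transversal of $C$ in $G$, and write $\overline g$ for the representative of $gC$.
Put
\[
 b(g)=\sum_t\overline{gt}\cdot\varphi\bigl(\overline{gt}^{\,-1}gt\bigr),
\]
where $t$ runs through the transversal.
The first identity follows from
\[
 \overline{g_1g_2t}^{\,-1}g_1g_2t=\bigl(\overline{g_1g_2t}^{\,-1}g_1\overline{g_2t}\bigr)\bigl(\overline{g_2t}^{\,-1}g_2t\bigr),
\]
since $C$ acts trivially on $\mathbb T$.
For $a\in A$, we have $\overline{at}=t$, and each summand equals $t\cdot\varphi(t^{-1}at)=\varphi(a)$.
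\end{proof}

\begin{lemma}\label{lem:order}
The order of $\chi$ is at most $(4L\gamma)^{4kn}$.
\end{lemma}

\begin{proof}
Equip $U$ with the inner product from Lemma~\ref{lem:wellrounded}, and choose linearly independent unit vectors $f_1,\dots,f_n\in\Lambda$.
A ball of diameter $\eta$ contains a cube of side $\eta/\sqrt n$.
The open balls of diameter one around the lattice points are disjoint, so $\Lambda$ has covolume at least $n^{-n/2}$.
In particular, $f_1,\dots,f_n$ generate a sublattice of index $\iota\le n^{n/2}$.

We identify $\mathbb T$ with $U/\Lambda^*$, where $\Lambda^*$ is the dual lattice, and write $|\vartheta|$ for the Euclidean distance from $\vartheta\in\mathbb T$ to zero.
This distance is $G$-invariant, and $\|\vartheta(f_i)\|\le|\vartheta|$ for all $i$.
The torus has volume at most $n^{n/2}$.
Moreover, every nonzero vector of $\Lambda^*$ has length at least one, because its inner product with some $f_i$ is a nonzero integer.
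Hence the open ball of diameter $\eta=1/(4\gamma)$ embeds into $\mathbb T$ and occupies a proportion of at least $(\eta/n)^n$ of it.

We apply the pigeonhole principle to the multiples of $(b(x))_{x\in X}\in\mathbb T^X$.
It yields an integer $u$ with $1\le u\le(4n\gamma)^{kn}$ and $|u\,b(x)|\le\eta$ for all $x\in X$.
By Lemma~\ref{lem:cocycle}, the function $g\mapsto|u\,b(g)|$ is subadditive and takes equal values at $g$ and $g^{-1}$.
So it is bounded by $\gamma\eta=1/4$ on all of $G$.
For $a\in A$, this gives $\|uq\,\beta(f_i)(a)\|\le1/4$, and thus $uq\,\beta(f_i)=0$ for all $i$.

Since $\iota f$ is an integer combination of $f_1,\dots,f_n$, the order of $\chi=\beta(f)$ divides $uq\iota$.
Using $n\le L$, we get $uq\iota\le(4n\gamma)^{kn}(2n)^{2n}n^{n/2}\le(4L\gamma)^{4kn}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:abelian}]
Let $s=\log\frac1{L\delta}$.
The choice of $\tau$ gives $L\delta\le1/(16E)$, so $s>\log E$.
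Lemmas~\ref{lem:character} and~\ref{lem:order} give $s\le4kn\log(4L\gamma)$, and Lemma~\ref{lem:smallrank} gives $s\le L/n$.
Multiplying these inequalities, we obtain $s^2\le4kL\log(4L\gamma)=(\log E)^2$, a contradiction.
Hence all elements of $A$ have length at most $4L^4\tau$, and $\diam(G,Y)\le D+4L^4\tau$ gives the claim.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:upper} and Corollary~\ref{cor:main}}

It remains to treat the quotient by the solvable radical, for which the set $X$ is not needed.

\begin{lemma}\label{lem:top}
If $|G|\le2^L$ with $L\ge2$ and $G$ has no nontrivial solvable normal subgroup, then $\diam(G)\le\Delta(G)\,2^{\bigO(\sqrt{L\log L})}$.
\end{lemma}

\begin{proof}
The socle $S=T_1\times\dots\times T_r$ of $G$ is a product of nonabelian simple groups and has trivial centralizer.
Thus $G/S$ embeds into $\Out(S)$.
The latter is a direct product of wreath products $\Out(T)\wr\Sym(r_T)$, one for each isomorphism type $T$ with multiplicity $r_T$.
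So it acts faithfully on $\sum_i|\Out(T_i)|$ points.
By the classification of finite simple groups, $|\Out(T)|\le\bigO(\log|T|)$, and the number of points is $\bigO(L)$.
By Landau's bound on the orders of permutations, every element of $G/S$ has order at most $2^{\bigO(\sqrt{L\log L})}$.

For $N\trianglelefteq G$, the group $N\cap S$ is a product of some of the $T_i$ and hence lies in $N'$.
So $N/N'$ is a section of $G/S$, and $\epsilon(G)\le2^{\bigO(\sqrt{L\log L})}$.
Now apply Lemma~\ref{lem:emst}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $Y$ be any generating set of $G$, let $L=\lceil\log|G|\rceil$, and define $E$ as in Proposition~\ref{pro:abelian}.
Let $R$ be the solvable radical of $G$, whose derived length is $r\le\bigO(\log L)$ by Lemma~\ref{lem:emst}(c).
Put $D_i=\diam(G/R^{(i)},Y)$.

By Schreier's lemma, $R$ is generated by elements of length at most $2D_0+1$ with respect to $Y$.
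By Lemma~\ref{lem:emst}(b), every $R^{(i)}$ with $i\le r$ is then generated by elements of length at most
\[
 \lambda=4^rL(2D_0+1)\le L^{\bigO(1)}(D_0+1).
\]
The hypotheses on $X$ pass to quotients.
We may therefore apply Proposition~\ref{pro:abelian} to the subgroup $R^{(i)}/R^{(i+1)}$ of $G/R^{(i+1)}$, which gives $D_{i+1}\le65L^5(D_i+(\lambda+4L)E)$.
By induction,
\[
 \diam(G,Y)=D_r\le(130L^5)^r\bigl(D_0+(\lambda+4L)E\bigr)\le2^{\bigO(\log^2L)}(D_0+1)E.
\]
Lemma~\ref{lem:top}, applied to $G/R$, gives $D_0\le\Delta(G)\,2^{\bigO(\sqrt{L\log L})}$ and completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first bound is Theorem~\ref{thm:upper} with $k=\bigO(1)$ and $\gamma\le(\log|G|)^{\bigO(1)}$.
It is optimal by Theorem~\ref{thm:lower}.
For~(a), the diameter of a simple group $T$ is at most $2^{(\log\log|T|)^{\bigO(1)}}$ if $T$ is alternating~\cite{HS14}, if $T$ is of Lie type and bounded rank~\cite{BGT11a,PS16}, or if Babai's conjecture holds.
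For~(b), a group $T$ of Lie type and rank $r\ge2$ over $\F_q$ has $\diam(T)\le q^{\bigO(r\log^2r)}$ by~\cite{HMPQ19}, and $r\le\bigO(\sqrt{\log|T|})$.
\end{proof}

\begin{remark}\label{rem:sharp}
Without the requirement of expansion, Theorem~\ref{thm:upper} is sharp for simpler reasons.
Let $n\ge2$ and $k\ge1$, let $b\ge nk$ be odd, and put $N=b^{nk}$.
Let $G$ be the semidirect product of $(\Z/N\Z)^n$ with the group of signed permutation matrices.
The latter has three generators with diameter $\bigO(n^2)$.
Adding the unit vector $e_1$ to them shows $\diam(G)\ge(N-1)/2$.

Instead, add $k$ vectors whose entries together are $1,b,\dots,b^{nk-1}$.
Every vector $2b^ie_j$ is a difference of two conjugates of one of them, so this generating set has diameter $\gamma\le\bigO(n^4kb)\le b^{\bigO(1)}$.
Since $\log|G|=\Theta(n^2k\log b)$, we obtain
\[
 \log\diam(G)\ge\Omega(nk\log b)\ge\Omega\Bigl(\sqrt{(k+3)\log|G|\log(\gamma\log|G|)}\Bigr).
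\]
\end{remark}

\section{Conclusion and Open Problems}\label{sec:conclusion}

The largest possible order of growth of $\log(\diam(G)/\Delta(G))$ in an expanding family is $\sqrt{\log|G|\log\log|G|}$.
To remove $\Delta(G)$ from this statement, it is necessary and sufficient to prove that $\log\diam(T)\le\bigO(\sqrt{\log|T|\log\log|T|})$ for the simple classical groups $T$.

Our examples involve large alternating groups.
For solvable expanding groups, Corollary~\ref{cor:main}(a) applies unconditionally, but we do not know whether it is attained.

\end{document}
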